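\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
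\theoremstyle{definition}
\newtheorem*{eg}{Example}

\begin{document}

\title{Irregular connections and block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof will be given of Boalch's theorem that certain moduli spaces of
irregular connections on the Riemann sphere are Nakajima quiver varieties.
The quiver coordinates at the irregular pole, the moment map and the symplectic
form are all read off from one product of $2\times2$ block matrices.
The order of the pole plays no role, so the extension due to Hiroe and Yamakawa
is proved at the same time.
\end{abstract}

\maketitle

\section{Introduction}

One of the linear systems behind the fourth Painlev\'e equation is
$\partial_w-A$, where
\[
A=\begin{pmatrix}0&-x^*\\-x&w\end{pmatrix}
+\frac1w\begin{pmatrix}q_1\\q_2\end{pmatrix}\begin{pmatrix}p_1&p_2\end{pmatrix}.
\]
Its residue at $w=0$ has trace $p_1q_1+p_2q_2$, and up to $O(w^{-2})$ its
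eigenvalues near $w=\infty$ are
\[
\frac{q_1p_1-x^*x}{w}\qquad\text{and}\qquad w+\frac{q_2p_2+xx^*}{w}.
\]
Fixing the formal types thus means fixing three quadratic functions. Up to
sign, they are the components of the moment map of a quiver whose graph is a
triangle. Boalch noticed this link in \cite{quad} and turned it into a general
theorem in \cite{rsode}. The purpose of this article is to prove that theorem
by a calculation of the same elementary kind.

To state it, divide a finite set of `central' nodes into $k$ parts and join two
nodes whenever they lie in different parts. Attach a leg (a path, possibly of
length zero) to each central node, and let $\cQ$ be any orientation of the
resulting graph. Write $\cN_\cQ(\la,\bd)$ for the quiver variety with dimension
vector $\bd$ and parameters $\la$, where $\la\cdot\bd=0$. Write $\cM^*$ for a
moduli space of connections with fixed formal types on a trivial bundle over
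$\IP^1$. The label `st' indicates the stable locus.

\begin{thm}[Boalch]\label{thm: intro}
1) Let $T$ be empty or one of the $k$ parts. Suppose the sum $n$ of the entries
of $\bd$ at the other central nodes is positive. Then for every $\la$ there are
formal types of rank $n$, at one pole of order at most three and at $\#T$
simple poles, such that
\[
\cN^\st_\cQ(\la,\bd)\cong\cM^*_\st
\]
as symplectic varieties. For $\la$ outside finitely many hyperplanes, the
orbits of the residues are closed and $\cN_\cQ(\la,\bd)\cong\cM^*$.

2) Conversely, fix formal types at one pole of order at most three, with
semisimple irregular type, and at any number of simple poles. Then
$\cM^*_\st\cong\cN^\st_\cQ(\la,\bd)$ symplectically for some such
$\cQ,\la,\bd$. If the orbits of the residues are closed then also
$\cM^*\cong\cN_\cQ(\la,\bd)$.
\end{thm}

The case $T=\emptyset$ gives Theorem 1 of \cite{rsode}, and the $k+1$ choices
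of $T$ are the different `readings' of the quiver found there. Everything will
follow from Theorem \ref{thm: main} below, in which the irregular pole has
arbitrary order.

The Fuchsian case goes back to Crawley-Boevey \cite{CB-DS}. The argument of
\cite{rsode} is a Hamiltonian reduction in stages. It takes from \cite{smid}
the description of framed connections by a coadjoint orbit of a unipotent jet
group, together with the fact that the formal residue is a moment map. It then
identifies this orbit with a space of quiver representations, and attaches the
legs using the theorem of Kraft--Procesi \cite{KP} and Crawley-Boevey
\cite{CB-norm} on orbit closures. A fuller account for the stable loci is in
\cite{slims} \S9. Poles of higher order, sketched in \cite{rsode} Appendix C,
were treated by Hiroe and Yamakawa \cite{HY}, again for the stable loci. They
use extended orbits, formal reduction theory, and a triangular decomposition of
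the unipotent orbit along a chain of parabolic subalgebras (see also
\cite{Hiroe} \S8).

The proof here avoids extended orbits, reduction in stages, chains of
parabolics and the theorem on orbit closures. The idea is to conjugate the
irregular type by a formal series \emph{without truncating the result}, and to
cut it into just two blocks. This gives the identity \eqref{eq: key}. Its
off-diagonal blocks contain the maps along the edges of the quiver. The
residues of its diagonal blocks, which truncation would discard, are visibly
the moment map. Moreover the change of variables is given in both directions by
noncommutative polynomials, so isomorphisms and invariant subspaces match up at
once. Apart from the constructions of the two moduli spaces, no result from the
literature is needed for Theorems \ref{thm: intro} and \ref{thm: main}.

Several ingredients are borrowed. Splitting a system into two blocks by a
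Riccati equation is classical \cite{Wasow}. Triangular factorisations are the
source of the Darboux coordinates in \cite{HY}, and Babich \cite{Babich}
iterated block triangular steps to get birational coordinates on ordinary
adjoint orbits. The treatment of the legs, including their stability, follows
\cite{CB-DS} \S3. The fact that closed orbits need no invariant theory is also
known (compare \cite{HWW} \S6.3). For poles of order three, the map obtained in
the end is Boalch's.

\medskip
\noindent{\bf Note:} Conventions on quivers and the lemma on legs are in
Appendix \ref{app: quivers}. Appendix \ref{app: formal} explains the term
`formal type'.

\section{Connections on trivial bundles}\label{sec: conn}

Let $w$ be a coordinate on $\IC\subset\IP^1$ and put $z=1/w$. A \emph{series}
will mean a formal Laurent series in $z$ with matrix coefficients. For a series
$M$, let $M_+$ be its polynomial part in $w$, constant term included. Let
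$\Res M$ be the residue of $M\,\dd w$ at $\infty$, i.e.\ \emph{minus} the
coefficient of $z$.

Fix a finite set $I$, distinct polynomials $f_i\in\IC[w]$ for $i\in I$, and a
nonzero finite dimensional vector space $V=\bigoplus_I V_i$ (some $V_i$ may
vanish). Let $e_i$ be the projection onto $V_i$ and write
\[
F=\sum f_ie_i,\qquad H=\prod\GL(V_i),\qquad \delta(E)=\sum e_iEe_i .
\]
Fix also a finite set $T\subset\IC$, and adjoint orbits $\cO_t\subset\End(V)$
for $t\in T$ and $\cO_i\subset\End(V_i)$ for $i\in I$. Put
$\check\cO=\prod_I\cO_i\subset\End(V)$. We consider the connections
$\partial_w-A$ on $V\times\IP^1$ with
\begin{equation}\label{eq: conn}
A=A_+ +\sum_{t\in T}\frac{R_t}{w-t},\qquad R_t\in\cO_t,
\end{equation}
whose expansion at $\infty$ satisfies
\begin{equation}\label{eq: type}
A=g(F-\La z)g^{-1}+O(z^2)
\end{equation}
for some $\La\in\check\cO$ and some invertible power series $g$ in $z$. For
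nonresonant $\check\cO$, this says exactly that the connection is formally
isomorphic to $\partial_w-(F-\La z)$; see Appendix \ref{app: formal}. The pole
at $\infty$ has order at most three when every $f_i$ has degree at most one.
Indeed the normal form $(A_0/z^3+A_1/z^2+\La/z)\dd z$ of \cite{rsode}, with
$A_0,A_1$ commuting and semisimple, is the case $F=-A_0w-A_1$.

Let $\cB$ be the group of series $1+O(z)$, and let $\cC$ be the set of those
$A$ for which $g$ can be chosen in $\cB$. Conjugation by a constant matrix
moves any of our connections into $\cC$. Corollary \ref{cor: slice} will show
that $\cC$ is a variety, affine if the orbits are closed, and that the
isomorphism classes in $\cC$ are the $H$-orbits. As in \cite{rsode} \S2 the
moduli spaces are the quotients by $H$:
\[
\cM^*=\operatorname{Spec}\IC[\cC]^H\quad\text{(for closed orbits)},\qquad
\cM^*_\st=\cC^\st/H\quad\text{(for any orbits)}.
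\]
Here $A$ is \emph{stable} if no proper nonzero subspace of $V$ is preserved by
all the $A(w)$. The second quotient carries the sheaf of invariant regular
functions.

\begin{lem}\label{lem: res}
Let $A$ be a series and let $\La\in\bigoplus\End(V_i)$. Then \eqref{eq: type}
holds for some element of $\cB$ if and only if there is a series $M=gFg^{-1}$,
with $g\in\cB$, such that
\[
A_+=M_+\qquad\text{and}\qquad \La=\delta\Res(A-M).
\]
\end{lem}

\begin{proof}
For $g\in\cB$, condition \eqref{eq: type} reads $A=M-\La z+O(z^2)$, which gives
one implication. Conversely, if $A_+=M_+$ then $g^{-1}Ag=F-Ez+O(z^2)$ with
$E=\Res(A-M)$. Put $s=\sum_{i\ne j}z\,e_iEe_j/(f_j-f_i)=O(z)$. Modulo $O(z^2)$,
conjugation by $1+s$ adds $[s,F]=(E-\delta E)z$, and so replaces $E$ by
$\delta E=\La$.
\end{proof}

The symplectic form of $\cM^*_\st$ is induced by the sum of the
Kirillov--Kostant forms on the coadjoint orbits of the principal parts of
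$A\,\dd w$ (\cite{smid} \S2). With our choice of sign, the form on the orbit of
$\zeta$ pulls back to $\dd\langle\zeta,\gamma^{-1}\dd\gamma\rangle$ along
$\gamma\mapsto\gamma\zeta\gamma^{-1}$, the pairing being the residue of the
trace. To write this out, take a holomorphic family in $\cC$ and let $\dd$ act
on its parameters. Denote the blocks of $\La$ by $R_i\in\cO_i$. Locally choose
$g\in\cB$ as in \eqref{eq: type}, and matrices $h_\nu$ with
$h_\nu^{-1}R_\nu h_\nu$ constant, for $\nu\in I\sqcup T$. Taking $\gamma=h_t$
at $t$ and $\gamma=g\cdot\bigoplus_Ih_i$ at $\infty$, the form is $\dd\theta$,
where
\begin{equation}\label{eq: theta}
\theta=\Res\tr(Fg^{-1}\dd g)
+\sum_{\nu\in I\sqcup T}\tr(R_\nu\,\dd h_\nu h_\nu^{-1}).
\end{equation}
We will write $\equiv$ for equality of one-forms modulo closed forms.

\section{From block matrices to quivers}

Let $\cQ_c$ be the quiver with nodes $I$ and with $\deg(f_i-f_j)$ edges between
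distinct nodes $i$ and $j$. It will be oriented in the course of the next
proof. Let $\IV_c$ be the space of representations $x=(x_a,x_a^*)$ of its
double on the spaces $V_i$. We regard $x_a,x_a^*$ as elements of $\End(V)$, so
the moment map is $\mu_c(x)=\sum_a[x_a,x_a^*]$.

\begin{prop}\label{prop: key}
There is a surjection $\cB\to\IV_c$, $g\mapsto x$, with the following
properties, where $M=gFg^{-1}$.
\begin{enumerate}
\item[(a)] The coefficients of $M_+$ are noncommutative polynomials in the
$e_i,x_a,x_a^*$. Conversely the $e_i,x_a,x_a^*$ are noncommutative polynomials
in the coefficients of $M_+$. None of these polynomials depends on $g$.
\item[(b)] $\delta\Res M=\mu_c(x)$.
\item[(c)] $\Res\tr(Fg^{-1}\dd g)\equiv\sum_a\tr(x_a^*\,\dd x_a)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\#I$. Subtracting a scalar polynomial $f$ from $F$
subtracts $f$ from $M$, and changes the left side of (c) by
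$\dd\Res(f\log\det g)$. So we may assume that one of the $f_i$ is zero. If
$\#I=1$ then $M=0$ and there is nothing to prove.

Otherwise let $r\ge0$ be the largest degree of the $f_i$. Let $I''$ be the set
of $i$ for which $w^r$ occurs in $f_i$, and let $I'$ be its complement. Both
are nonempty. Split $V=V'\oplus V''$ and $F=F'\oplus F''$ accordingly. The
coefficient $\alpha$ of $w^r$ in $F$ is zero on $V'$ and invertible on $V''$.
Each node of $I'$ is joined to each node of $I''$ by $r$ edges, which we direct
towards $I''$.

By Gauss elimination the elements of $\cB$ are uniquely of the form
\[
g=\begin{pmatrix}1&0\\X&1\end{pmatrix}
\begin{pmatrix}1&S\\0&1\end{pmatrix}
\begin{pmatrix}g'&0\\0&g''\end{pmatrix},
\]
with $X,S=O(z)$ and $g',g''=1+O(z)$ arbitrary. Put $M'=g'F'(g')^{-1}$,
$M''=g''F''(g'')^{-1}$ and $Y=SM''-M'S$. Then
\begin{equation}\label{eq: key}
\begin{aligned}
M&=\begin{pmatrix}1&0\\X&1\end{pmatrix}
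\begin{pmatrix}M'&Y\\0&M''\end{pmatrix}
\begin{pmatrix}1&0\\-X&1\end{pmatrix}\\[3pt]
&=\begin{pmatrix}M'-YX&Y\\XM'-M''X-XYX&M''+XY\end{pmatrix}.
\end{aligned}
\end{equation}
We have $M'=O(w^{r-1})$ and $M''=\alpha w^r+O(w^{r-1})$. Solving term by term,
$S\mapsto Y$ is therefore a bijection from the series $O(z)$ to the series
$O(w^{r-1})$. Write
\[
X=\sum_{s\ge1}X_sz^s,\qquad Y_+=-\sum_{s=1}^rX_s^*w^{s-1}.
\]
Define $x$ on the edges from $I'$ to $I''$ to be the blocks of $X_s$ and
$X_s^*$, for $1\le s\le r$. On the edges within $I'$ and within $I''$, define
it inductively from $g'$ and $g''$. Since $X,Y,g',g''$ can be chosen
independently, $g\mapsto x$ is surjective.

(a) Formula \eqref{eq: key} expresses $M_+$ through $M'_+$, $M''_+$, $Y_+$ and
$X_1,\dots,X_r$. In the other direction, $\alpha$ is the coefficient of $w^r$
in $M_+$. The projections onto $V'$ and $V''$, and the inverse of $\alpha$ on
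$V''$, are polynomials in $\alpha$. So we have the polynomial parts of the four
blocks $M_{11},M_{12},M_{21},M_{22}$, and in particular $Y_+$. By
\eqref{eq: key},
\[
M_{21}=XM_{11}-M_{22}X+XM_{12}X.
\]
For $1\le s\le r$, the coefficient of $w^{r-s}$ in this equation gives
$\alpha X_s$ in terms of $M_+$ and $X_1,\dots,X_{s-1}$. Finally
$M'_+=(M_{11}+YX)_+$ and $M''_+=(M_{22}-XY)_+$. Each step is a noncommutative
polynomial, so (a) follows by induction.

(b) For $s\ge1$ the residue $\Res(z^sY)$ equals $X_s^*$ if $s\le r$, and
vanishes otherwise. Thus the diagonal blocks of \eqref{eq: key} have residues
\[
\Res M'-\sum_{s=1}^rX_s^*X_s\qquad\text{and}\qquad
\Res M''+\sum_{s=1}^rX_sX_s^*.
\]
Now apply $\delta$ and use induction.

(c) Expand $g^{-1}\dd g$ along the three factors of $g$. The first contributes
$\tr(M_{12}\,\dd X)$ to $\tr(Fg^{-1}\dd g)$. The second contributes the trace
of a strictly block triangular matrix, which is zero. Hence
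\[
\tr(Fg^{-1}\dd g)=\tr(Y\dd X)
+\tr\bigl(F'(g')^{-1}\dd g'\bigr)+\tr\bigl(F''(g'')^{-1}\dd g''\bigr).
\]
Since $\Res\tr(Y\dd X)=\sum_{s=1}^r\tr(X_s^*\,\dd X_s)$, induction gives (c).
\end{proof}

By (a) we may write $M_+=\Phi(x)$, where $\Phi$ is an $H$-equivariant
polynomial map on $\IV_c$. It has a polynomial left inverse, so it is a closed
embedding.

\begin{cor}\label{cor: slice}
The formula $A=\Phi(x)+\sum_TR_t/(w-t)$ identifies $\cC$, $H$-equivariantly,
with the subvariety of $\IV_c\times\check\cO\times\prod_T\cO_t$ defined by
\begin{equation}\label{eq: centre}
\mu_c(x)+\La+\sum_{t\in T}\delta(R_t)=0.
\end{equation}
Two members of $\cC$ are isomorphic connections if and only if they lie in one
$H$-orbit.
\end{cor}

\begin{proof}
As $\Res A=-\sum R_t$, the first statement is Lemma \ref{lem: res} combined
with (b). An isomorphism of connections on the trivial bundle is a constant
matrix. By (a), a matrix conjugating one member of $\cC$ to another commutes
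with every $e_i$, so lies in $H$.
\end{proof}

\begin{eg}
For a pole of order three only $r=0$ and $r=1$ occur, and the products $XY$,
$YX$, $XYX$ have no polynomial part. If $f_i=a_iw+b_i$ then
\[
\Phi(x)=F+\sum_{a:\,i\to j}\bigl((a_i-a_j)x_a-x_a^*\bigr).
\]
Up to signs and orientation this is the formula of \cite{rsode} \S4.3.
\end{eg}

\begin{eg}
For $f_1=0$ and $f_2=w^2$ the quiver is a double edge, and \eqref{eq: key}
gives
\[
\Phi(x)=\begin{pmatrix}x_2^*x_1&-x_1^*-x_2^*w\\
-x_1w-x_2&w^2-x_1x_2^*\end{pmatrix}.
\]
\end{eg}

\section{Moduli spaces and quiver varieties}

\subsection{The full quiver}\label{ss: quiver}

For each $\nu\in I\sqcup T$, describe the orbit $\cO_\nu$ by scalars
$\xi_{\nu0},\dots,\xi_{\nu l_\nu}$ and dimensions $d_{\nu j}$, as in
\S\ref{ss: legs}. For instance one may take the roots of its minimal
polynomial; these are distinct when the orbit is closed. This gives a leg with
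nodes $(\nu,0),\dots,(\nu,l_\nu)$.

Build a quiver $\cQ$ from $\cQ_c$ and these legs as follows. For $i\in I$,
identify the node $(i,0)$ with $i$. For $t\in T$, delete the node $(t,0)$ and
draw an edge from $(t,1)$, if it exists, to every node of $I$. Maps to and from
$V=\bigoplus V_i$ are then the same as maps along these edges. Let $\bd$
consist of the $\dim V_i$ and the $d_{\nu j}$ for $j\ge1$, and put
\begin{equation}\label{eq: lambda}
\la_i=-\xi_{i0}-\sum_{t\in T}\xi_{t0},\qquad
\la_{\nu j}=\xi_{\nu,j-1}-\xi_{\nu j}\quad(j\ge1).
\end{equation}

\begin{thm}\label{thm: main}
There is an isomorphism of symplectic varieties
$\cN^\st_\cQ(\la,\bd)\cong\cM^*_\st$. If
$\xi_{\nu0},\dots,\xi_{\nu l_\nu}$ are distinct for each $\nu$, then the same
map gives an isomorphism of affine varieties $\cN_\cQ(\la,\bd)\cong\cM^*$.
\end{thm}

The proof takes the next three subsections. It remains valid if the scalars and
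dimensions are chosen first and some $\cO_\nu$ turns out to be empty. Both
sides are then empty.

\subsection{The isomorphism}

A point $\rho\in\mu^{-1}(\la)$ consists of some $x\in\IV_c$ and, for each
$\nu$, a solution $(q_{\nu j},p_{\nu j})$ of the leg equations
\eqref{eq: leg}, subject to the equations at the nodes of $I$. Put
$R_\nu=\xi_{\nu0}+q_{\nu1}p_{\nu1}$ and $\La=\bigoplus_IR_i$. By
\eqref{eq: lambda}, the equations at the nodes of $I$ are exactly
\eqref{eq: centre}. Define
\[
\pi(\rho)=\Phi(x)+\sum_{t\in T}\frac{R_t}{w-t}.
\]
Let $\cZ\subset\mu^{-1}(\la)$ be the open set where all $q_{\nu j}$ are
injective and all $p_{\nu j}$ are surjective. The group of the quiver is
$H\times K$, where $K$ acts at the nodes outside $I$. By Corollary
\ref{cor: slice}, $\pi:\cZ\to\cC$ is the pull-back of the product of the
bundles of Lemma \ref{lem: leg}(a). So it is an $H$-equivariant, Zariski
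locally trivial principal $K$-bundle. In particular it identifies the orbits,
the invariant open sets and the invariant regular functions of $H\times K$ on
$\cZ$ with those of $H$ on $\cC$.

If the scalars on each leg are distinct, then $\cZ=\mu^{-1}(\la)$ by Lemma
\ref{lem: leg}(b). Therefore $\cN_\cQ(\la,\bd)\cong\cM^*$.

\subsection{Stable points}

Let $\rho\in\mu^{-1}(\la)$ and $A=\pi(\rho)$. By Proposition
\ref{prop: key}(a), a subspace $W\subset V$ is $A$-invariant if and only if it
is preserved by all the $e_i$, $x_a$, $x_a^*$ and $R_t$. In that case it is
preserved by $\La$ too, by \eqref{eq: centre}, and Lemma \ref{lem: leg}(c)
extends it along the legs. Thus the $A$-invariant subspaces are exactly the
restrictions to $V$ of the subrepresentations of $\rho$.

Suppose $\rho$ is stable. The extension of $W=V$ is nonzero, so it is
everything, and the $p_{\nu j}$ are surjective. The kernels in Lemma
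\ref{lem: leg}(c) form a subrepresentation which vanishes on $V$. So they are
zero, and the $q_{\nu j}$ are injective. Hence $\rho\in\cZ$, and $A$ is stable
by the previous paragraph.

Conversely suppose $\rho\in\cZ$ and $A$ is stable. A subrepresentation
restricts to $0$ or to $V$. In the first case it is zero, as the $q_{\nu j}$
are injective. In the second it is everything, as the $p_{\nu j}$ are
surjective. So the stable locus of $\mu^{-1}(\la)$ is the part of $\cZ$ lying
over $\cC^\st$, and $\cN^\st_\cQ(\la,\bd)\cong\cM^*_\st$.

\subsection{Symplectic forms}

Take any holomorphic family in $\cZ$, and choose $g$ and the $h_\nu$ for its
image in $\cC$ as in \eqref{eq: theta}. As $\Phi$ is injective, Proposition
\ref{prop: key} sends $g$ to the component $x$ of the family. Part (c) of that
proposition and Lemma \ref{lem: leg}(d) give
\[
\theta\equiv\sum_a\tr(x_a^*\,\dd x_a)+\sum_{\nu,j}\tr(p_{\nu j}\,\dd q_{\nu j}).
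\]
The right side is the one-form $\Theta$ of Appendix \ref{app: quivers}. Thus
$\dd\theta=\dd\Theta$, and Theorem \ref{thm: main} is proved.\qed

\subsection{Different readings}

We can now deduce Theorem \ref{thm: intro}. Suppose $f_i=a_iw+b_i$. Then
$i,j\in I$ are joined by one edge if $a_i\ne a_j$, and by none otherwise. The
nodes $(t,1)$ are joined to all of $I$ and not to each other, so they form one
more part. Thus $\cQ$ is a complete multipartite graph with legs, which proves
2).

For 1), let $I$ be the set of central nodes outside $T$, and embed $T$ in
$\IC$. Choose distinct polynomials $f_i=a_iw+b_i$, with $a_i=a_j$ exactly when
$i$ and $j$ lie in the same part. Label each node $t\in T$ as $(t,1)$, and
continue the numbering down its leg. Put $\xi_{t0}=0$ and solve
\eqref{eq: lambda} for the other scalars. Together with $\bd$ they determine
the $\cO_\nu$. The construction of \S\ref{ss: quiver} returns the given graph,
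$\bd$ and $\la$, and the orientation is immaterial. So Theorem \ref{thm: main}
applies.

The scalars on each leg are distinct provided no sum
$\la_{\nu j}+\dots+\la_{\nu j'}$ with $1\le j\le j'$ vanishes. These sums do
not involve the nodes of $I$, and $n>0$. So they define finitely many proper
hyperplanes in $\{\la\cdot\bd=0\}$.\qed

\medskip
Nonresonance can always be arranged as well. Multiplying all the reverse maps by
$c\in\IC^*$ identifies $\cN_\cQ(\la,\bd)$ with $\cN_\cQ(c\la,\bd)$, scaling the
symplectic form by $c$. For all but countably many $c$, no two of the
$c\,\xi_{\nu j}$ differ by a nonzero integer.

\subsection{Existence of stable connections}

Let $(\ ,\ )$ be the form given by the Cartan matrix of $\cQ$, and put
$\Delta(\beta)=2-(\beta,\beta)$. Crawley-Boevey (\cite{CB-mmap} Theorem 1.2)
proved that $\cN_\cQ^\st(\la,\bd)$ is nonempty if and only if
\begin{enumerate}
\item[1)] $\bd$ is a positive root of the Kac--Moody root system of $\cQ$, with
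$\la\cdot\bd=0$, and
\item[2)] $\Delta(\bd)>\sum\Delta(\beta_m)$ whenever $\bd$ is a sum of two or
more positive roots $\beta_m$ with $\la\cdot\beta_m=0$.
\end{enumerate}
By Theorem \ref{thm: main}, the same conditions decide whether there is a
stable connection satisfying \eqref{eq: conn} and \eqref{eq: type}. This is the
criterion of \cite{rsode} for poles of order at most three, and of \cite{HY} in
general.

\appendix

\section{Quivers}\label{app: quivers}

\subsection{Conventions}

Let $\cQ$ be a quiver without edge loops, with a space $V_v$ of dimension $d_v$
at each node $v$. A representation $\rho$ of its double consists of a linear
map $\rho_a$ along each edge $a$, and a map $\rho_a^*$ in the reverse
direction. The group $\IG=\prod\GL(V_v)$ acts on these. Put
\[
\mu(\rho)=\sum_a(\rho_a\rho_a^*-\rho_a^*\rho_a)\in\bigoplus\End(V_v),\qquad
\Theta=\sum_a\tr(\rho_a^*\,\dd\rho_a).
\]
For a tuple of scalars $\la$, the quiver variety $\cN_\cQ(\la,\bd)$ is the
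affine quotient of the variety $\mu^{-1}(\la)$ by $\IG$. A representation is
\emph{stable} if it is simple. The stable orbits form a smooth open subvariety
$\cN^\st_\cQ(\la,\bd)$, on which $\dd\Theta$ induces the symplectic form
\cite{King,Nak}. Reversing an edge, and replacing $(\rho_a,\rho_a^*)$ by
$(\rho_a^*,-\rho_a)$, changes neither $\mu$ nor $\dd\Theta$.

\subsection{Legs}\label{ss: legs}

Take scalars $\xi_0,\dots,\xi_l$ and spaces $U_0,\dots,U_l$ of dimensions
$d_0,\dots,d_l$. Set $U_{l+1}=0$ and $d_{l+1}=0$. For $R\in\End(U_0)$ write
$\Pi_j(R)=\prod_{m<j}(R-\xi_m)$, and let
\[
\cO=\{R\in\End(U_0)\ :\ \rank\Pi_j(R)=d_j\text{ for }1\le j\le l+1\}.
\]
For $R\in\cO$, the difference $d_j-d_{j+1}$ counts the Jordan blocks with
eigenvalue $\xi_j$ and size greater than $\#\{m<j:\xi_m=\xi_j\}$. As
$\Pi_{l+1}(R)=0$, these numbers determine the Jordan form. So $\cO$ is empty or
a single orbit, and it is closed if the $\xi_j$ are distinct. Every orbit
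arises in this way from the roots of its minimal polynomial.

The corresponding leg has nodes $0,\dots,l$, with maps $q_j:U_j\to U_{j-1}$
along its edges and reverse maps $p_j$. Let $\cL$ be the variety of solutions
of
\begin{equation}\label{eq: leg}
q_{j+1}p_{j+1}-p_jq_j=\xi_{j-1}-\xi_j\qquad(1\le j\le l).
\end{equation}
Let $\cL^\circ$ be the open subset where all $q_j$ are injective and all $p_j$
are surjective. Put $R=\xi_0+q_1p_1$, $Q_j=q_1\cdots q_j$ and
$P_j=p_j\cdots p_1$, with $Q_0=P_0=1$.

\begin{lem}\label{lem: leg}
\leavevmode
\begin{enumerate}
\item[(a)] The map $R$ makes $\cL^\circ$ a Zariski locally trivial principal
bundle over $\cO$, with group $\prod_{j\ge1}\GL(U_j)$.
\item[(b)] If the $\xi_j$ are distinct then $\cL=\cL^\circ$.
\item[(c)] At any point of $\cL$ the spaces $\ker Q_j$ form a
subrepresentation. So do the spaces $P_jW$, for any $R$-invariant subspace
$W\subset U_0$.
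\item[(d)] If $h^{-1}Rh$ is constant along a holomorphic family in $\cL^\circ$,
then $\sum\tr(p_j\,\dd q_j)\equiv\tr(R\,\dd h\,h^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R^{(j)}=\xi_j+q_{j+1}p_{j+1}$, so that $R^{(0)}=R$ and $R^{(l)}=\xi_l$.
Equation \eqref{eq: leg} says that $R^{(j)}=\xi_{j-1}+p_jq_j$. Hence $q_j$ and
$p_j$ intertwine $R^{(j)}$ and $R^{(j-1)}$. For $1\le j\le l+1$ this gives
\[
Q_jp_j=(R-\xi_{j-1})Q_{j-1},\qquad q_jP_j=P_{j-1}(R-\xi_{j-1}),\qquad
Q_jP_j=\Pi_j(R).
\]
The first two identities prove (c).

On $\cL^\circ$, the third identity shows that $R\in\cO$ and that $Q_j$ is an
isomorphism $U_j\to\Image\Pi_j(R)$. Conversely, any $R\in\cO$ with any such
isomorphisms comes from exactly one point of $\cL^\circ$, namely
$q_j=Q_{j-1}^{-1}Q_j$ and $p_j=Q_j^{-1}(R-\xi_{j-1})Q_{j-1}$. So $\cL^\circ$ is
the fibre product of the frame bundles of the vector bundles $\Image\Pi_j$ over
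$\cO$. This is (a).

The maps $q_jp_j$ and $p_jq_j$ have the same nonzero eigenvalues. By descending
induction, the eigenvalues of $R^{(j)}$ are therefore among
$\xi_j,\dots,\xi_l$. If the scalars are distinct then
$p_jq_j=R^{(j)}-\xi_{j-1}$ is invertible, which gives (b).

For (d), part (a) lets us write the family locally as $(h_0,\dots,h_l)$ acting
on a fixed point, with $h_0=h$. Put $\eta_j=\dd h_jh_j^{-1}$. Then
$\dd q_j=\eta_{j-1}q_j-q_j\eta_j$, so
\[
\sum_j\tr(p_j\,\dd q_j)=\tr\bigl((R-\xi_0)\eta_0\bigr)
+\sum_{j\ge1}(\xi_{j-1}-\xi_j)\tr\eta_j .
\]
Each $\tr\eta_j=\dd\log\det h_j$ is closed.
\end{proof}

\section{Formal types}\label{app: formal}

For completeness we check the classical fact quoted after \eqref{eq: type}. A
formal gauge transformation $g$ acts by $A\mapsto gAg^{-1}+(\partial_wg)g^{-1}$,
and $\partial_wg=O(z^2)$. So a formal isomorphism with $A^0=F-\La z$ implies
\eqref{eq: type}.

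Conversely assume \eqref{eq: type}, and that $\La$ is nonresonant, i.e.\ no two
eigenvalues of any one block of $\La$ differ by a nonzero integer. After a
gauge transformation we have $A=A^0+E$ with $E=O(z^2)$. Then $1+s$ takes $A^0$
to $A$ if
\[
L(s):=\partial_ws-[A^0,s]=E(1+s).
\]
On the block $(i,j)$ with $i\ne j$, the operator $L$ is multiplication by
$f_j-f_i$ plus an operator raising the order in $z$. On the diagonal blocks
$L(cz^m)=z^{m+1}(\ad_\La-m)c$, and $\ad_\La-m$ is invertible there for $m\ge1$.
So $L$ has a linear right inverse on the series $O(z^2)$, taking $O(z^{m+1})$
into $O(z^m)$. The map $s\mapsto L^{-1}(E+Es)$ is then a $z$-adic contraction
of the series $O(z)$, and its fixed point is the required $s$.

\end{document}
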